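\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{Simultaneous chimney retractions in buildings}
\author{Claude}
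\date{Autonomous unpublished manuscript}

\begin{abstract}
Mili\'cevi\'c, Schwer, and Thomas used labeled folded galleries to parametrize the alcoves of an affine building which have prescribed images under two retractions, one from an alcove and one from a chimney. We extend their bijection to two arbitrary chimneys in a building of any type, and then consider any number of chimneys. For locally finite affine buildings, the number of alcoves with prescribed images is always determined by the parameters of the building if and only if the type is $\tilde A_1$, $\tilde A_2$, $\tilde A_3$, $\tilde A_4$, or $\tilde C_2$. The positive statement includes exotic buildings. In every other irreducible type, even nonemptiness distinguishes $\Q_p$ from $\F_p((t))$ for a suitable prime $p$. In type $\tilde G_2$, three retractions are enough for this.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

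A building is usually far from being determined by its type and by the number of alcoves on each panel. For instance, a split group has buildings over $\Q_p$ and over $\F_p((t))$ which share these data, and in dimension two there are many further buildings which come from no algebraic group. Nevertheless, some counting problems have the same answer in all of these buildings, because they can be solved by folding galleries inside one apartment. In this paper we ask how far this principle extends to problems involving several retractions at once. We classify the irreducible affine types in which it holds for any number of retractions.

\subsection{Chimney retractions and folded galleries}

Let $X$ be a building of type $(W,S)$ with a fixed apartment $\App$. We call its chambers \emph{alcoves}, whatever the type. We assume that $X$ is \emph{panel-regular}: every panel of type $s$ lies in $q_s+1$ alcoves, where the \emph{parameter} $q_s$ depends only on $s\in S$. A \emph{chimney} $\xi$ is an alcove of $\App$ or a limit of such alcoves, and it determines a retraction $r_\xi\colon X\to\App$. In the affine case, the examples include the retractions from chambers at infinity and the intermediate retractions $r_{J,y}$ of \cite{MNST,MST}.

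Given a family of chimneys $(\xi_i)$ and a family of alcoves $(z_i)$ of $\App$, we study the set of alcoves
\begin{equation}\label{eq:intersection}
\bigcap_i r_{\xi_i}^{-1}(z_i).
\end{equation}
The main theorem of Mili\'cevi\'c, Schwer, and Thomas \cite[Thm.~1.1]{MST} concerns two chimneys, one of them the base alcove, in a thick affine building. It identifies \eqref{eq:intersection} with a set of labeled folded galleries. The cardinality of \eqref{eq:intersection} is then a polynomial in the parameters, and no other feature of $X$ matters. This is what allows statements about double cosets to be carried from function fields to $p$-adic fields in \cite{MST}.

\subsection{Main results}\label{sec:results}

Our first theorem allows both chimneys to be arbitrary, and it drops the assumptions that $X$ is affine and thick. The galleries now come in from infinity. They are modeled on a \emph{ray} from $\xi$ to an alcove $x$, which is a minimal gallery crossing exactly the walls that separate $\xi$ from $x$. Precise definitions are in Sections~\ref{sec:rays} and~\ref{sec:LFG}.

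\begin{thm}\label{thm:two}
Let $X$ be a panel-regular building of any type. Let $\xi,\eta$ be chimneys and let $x,z$ be alcoves in $\App$. Then there is a ray from $\xi$ to $x$. For any such ray $\gamma$, the set
\[ r_\xi^{-1}(x)\cap r_\eta^{-1}(z) \]
is in bijection with the set of $\eta$-labeled folded galleries of type $\gamma$ which end at $z$.
\end{thm}

For three chimneys there is no bijection of this form, even in type $\tilde A_2$; see Example~\ref{ex:three}. One can still ask whether the cardinality of \eqref{eq:intersection} depends only on the parameters. The next two theorems, which are our main results, settle this question for locally finite affine buildings.

\begin{thm}\label{thm:good}
Let $(W,S)$ be of type $\tilde A_1$, $\tilde A_2$, $\tilde A_3$, $\tilde A_4$, or $\tilde C_2$. Fix an arbitrary family of chimneys $\xi_i$ and alcoves $z_i$ in its Coxeter complex. Let $X$ be any thick, locally finite, panel-regular building of this type, and identify any apartment of $X$ with the Coxeter complex.

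Then the cardinality of $\bigcap_i r_{\xi_i}^{-1}(z_i)$ depends only on the parameters of $X$. If some $\xi_i$ is an alcove, this cardinality is a polynomial in the parameters, whose coefficients are integers independent of $X$.
\end{thm}

No group action is assumed here, so the theorem covers all exotic buildings of types $\tilde A_2$ and $\tilde C_2$. The list of types cannot be enlarged.

\begin{thm}\label{thm:bad}
Let $G$ be a split, simply connected, almost simple group whose type is not $A_1$, $A_2$, $A_3$, $A_4$, or $C_2$. Put $p=3$ if $G$ has type $G_2$, and $p=2$ otherwise. Then there are alcoves $d_1,\dots,d_k$ and $z_1,\dots,z_k$ of the standard apartment, with $k\leq 36$, such that $\bigcap_i r_{d_i}^{-1}(z_i)$ is empty in exactly one of the Bruhat--Tits buildings of $G(\Q_p)$ and $G(\F_p((t)))$. In type $G_2$ one can take $k=3$.
\end{thm}

All parameters of both buildings equal $p$, and every irreducible affine type arises from a split group. The two theorems therefore give a classification.

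\begin{corollary}\label{cor:classification}
For thick, locally finite, panel-regular buildings of a fixed irreducible affine type, the following are equivalent.
\begin{enumerate}
\item The parameters determine the cardinality of every set \eqref{eq:intersection}.
\item The parameters determine whether each set \eqref{eq:intersection} is empty.
\item The type is $\tilde A_1$, $\tilde A_2$, $\tilde A_3$, $\tilde A_4$, or $\tilde C_2$.
\end{enumerate}
\end{corollary}

These statements translate directly to affine flag varieties. Let $G$ be split, simply connected, and almost simple over a nonarchimedean local field with residue field $\F_q$. Let $I$ be the Iwahori subgroup, and for a standard parabolic subgroup $P=P_J=LU$ put $I_P=(I\cap L)U$. By \cite[Sec.~5.3]{MST}, the fibers of $r_{J,y}$ are the orbits of $(I_P)^y=yI_Py^{-1}$ on $G/I$. Hence the number of cosets of $I$ in
\[ (I_{P_1})^{y_1}z_1I\cap\dots\cap(I_{P_k})^{y_k}z_kI \]
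depends on the field only through $q$ if $k\le2$, and also for every $k$ if $G=\Sp_4$ or $G=\SL_n$ with $n\leq5$. For each of the other groups, some intersection of this form is empty over exactly one of $\Q_p$ and $\F_p((t))$.

\subsection{Discussion of related and further work}

Labeled folded galleries go back to Parkinson, Ram, and Schwer \cite{PRS}, and were adapted to chimneys in \cite{MNST,MST}. For two alcoves in a locally finite regular building of any type, the count in Theorem~\ref{thm:two} is that of Abramenko, Parkinson, and Van Maldeghem \cite{APvM}. Haines \cite{Haines} constructs corresponding cellular pavings in affine flag varieties, and Schremmer \cite{Schremmer} treats two chambers at infinity for split groups. Chimneys in arbitrary type are points of the bordification of Caprace and L\'ecureux \cite{CL}; see also Sykes \cite{Sykes} for an axiomatic approach to affine chimney retractions. Once rays are available, Theorem~\ref{thm:two} follows by the lifting method of \cite{MST}. Most of our work goes into Theorems~\ref{thm:good} and~\ref{thm:bad}.

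The smallest nonempty sets \eqref{eq:intersection} are analogs of the thin Schubert cells of \cite{GGMS}. The images of one alcove under all retractions are studied in the theory of Coxeter matroids \cite{BGW,Borovik}, and in the affine Grassmannian they give the polytopes used by Kamnitzer \cite{Kamnitzer}. Chen \cite{Chen} showed that for $\GL_3$ over a function field each such polygon is an intersection of two triangles, and deduced affine pavings. Proposition~\ref{prop:polygon} extends his observation to alcoves in all buildings of types $\tilde A_2$ and $\tilde C_2$.

The threshold between $\SL_5$ and $\SL_6$ has a counterpart in tropical geometry. Brandt, Eur, and Zhang \cite{BEZ} prove that valuated flag matroids on at most five elements are realizable over algebraically closed fields, and that this fails on six elements. Their theorem concerns the existence of flags, whereas we need exact numbers of alcoves, over local division rings which may be noncommutative. The dependence of the tropical $G_2$ flag variety on the characteristic is computed in \cite{JKSV}. Our $G_2$ example has a different source, namely the absence of a primitive cube root of unity in $\Q_3$. The five minimal types $A_5,B_3,C_3,D_4,G_2$ behind Theorem~\ref{thm:bad} are also those in which Leclerc \cite{Leclerc} found imaginary vectors in the dual canonical basis. We know of no direct connection.

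Two questions remain open. Except in type $\tilde G_2$, we do not determine the least number of retractions for which the count can depend on more than the parameters; our results place it between $3$ and $36$. Also, Theorem~\ref{thm:good} is proved by inclusion--exclusion, so it says nothing about infinite parameters.

\subsection{Organization of the paper}

Section~\ref{sec:chimneys} sets up chimneys, retractions, and rays in arbitrary type, and Section~\ref{sec:two} proves Theorem~\ref{thm:two}. In Section~\ref{sec:thin} we reduce Theorem~\ref{thm:good} to counting thin cells, and we count them in dimension at most two. Types $\tilde A_3$ and $\tilde A_4$ are treated in Section~\ref{sec:typeA}. Theorem~\ref{thm:bad} is proved in Section~\ref{sec:bad}.

\section{Buildings and chimney retractions}\label{sec:chimneys}

In this section and the next, $(W,S)$ is any Coxeter system with $S$ finite. We fix notation in Section~\ref{sec:buildings}, define chimney retractions in Section~\ref{sec:retractions}, and construct rays in Section~\ref{sec:rays}. Our reference for buildings is \cite{AB}.

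\subsection{Retractions from alcoves}\label{sec:buildings}

Let $\delta$ be the Weyl distance on $X$. For an alcove $d$ of $\App$, the retraction $r_d\colon X\to\App$ is characterized by $\delta(d,r_d(c))=\delta(d,c)$. It preserves types, fixes $\App$, and does not increase gallery distances.

Let $p$ be a panel of $X$, and consider the two alcoves of $\App$ which contain $r_d(p)$. Exactly one alcove containing $p$, called the \emph{gate} of $p$, is sent to the one on the same side of the wall as $d$. All other alcoves containing $p$ are sent to the other one.

For an alcove $c$ of $X$, put
\[ M(c)=\{r_d(c) : d \text{ an alcove of } \App\}. \]

\begin{lemma}\label{lem:finite}
The set $M(c)$ is finite. Moreover, there is a finite set of walls such that $r_d(c)$ depends only on the sides of these walls on which $d$ lies.
\end{lemma}

\begin{proof}
For any alcove $e$ of $\App$, every member of $M(c)$ is at least as close to $e$ as $c$ is. So $M(c)$ is finite. Suppose $d$ and $d'$ are $s$-adjacent across a wall $H$. Then $\delta(d',c)$ is either $s\delta(d,c)$ or $\delta(d,c)$, so $r_{d'}(c)$ is either $r_d(c)$ or its reflection in $H$. Only finitely many walls have a reflection which interchanges two members of $M(c)$. If two alcoves lie on the same side of each of these walls, then $d\mapsto r_d(c)$ is constant along a minimal gallery between them.
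\end{proof}

\subsection{Chimneys}\label{sec:retractions}

We describe a limit of alcoves by recording on which side of each wall it lies.

\begin{definition}\label{def:chimney}
A \emph{chimney} is a set $\xi$ of half-apartments of $\App$ which contains exactly one side of each wall, and such that any finitely many members of $\xi$ have an alcove in common. We put $r_\xi(c)=r_d(c)$, where $d$ is any alcove on the $\xi$-side of each of the walls in Lemma~\ref{lem:finite}.
\end{definition}

An alcove is identified with the chimney of all half-apartments containing it. The $(J,y)$-chimneys of \cite{MST} satisfy Definition~\ref{def:chimney}. For them $r_\xi=r_{J,y}$, because $r_{J,y}(c)=r_d(c)$ for every alcove $d$ in a suitable $(J,y)$-sector. On any finite set of alcoves, $r_\xi$ agrees with some $r_d$. Hence the description of gates in Section~\ref{sec:buildings} also holds for $r_\xi$.

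\subsection{Rays}\label{sec:rays}

Fix an alcove $x$ of $\App$. For an alcove or chimney $\xi$, let $\cH(\xi)$ be the set of walls which separate $\xi$ from $x$. A \emph{ray from $\xi$ to $x$} is a minimal gallery $(\dots,d_2,d_1,d_0=x)$ in $\App$, finite or infinite to the left, whose set of crossed walls is $\cH(\xi)$. The next lemma is closely related to the construction of sectors in \cite{CL}. We give a direct proof.

\begin{lemma}\label{lem:ray}
For every chimney $\xi$ there is a ray from $\xi$ to $x$.
\end{lemma}

\begin{proof}
We claim that for each finite set $\cH_0\subseteq\cH(\xi)$ there is an alcove $e$ with $\cH_0\subseteq\cH(e)\subseteq\cH(\xi)$. Let $E$ be the set of alcoves $e$ such that $\cH_0\subseteq\cH(e)$ and such that every wall in $\cH(e)$ which supports a panel of $e$ belongs to $\cH_0$. If $\cH_0\subseteq\cH(d)$, then by moving from $d$ towards $x$ across walls outside $\cH_0$ we reach some $e\in E$ with $\cH(e)\subseteq\cH(d)$.

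We first show that $E$ is finite. Say that a half-apartment \emph{bounds} $e$ if it contains $e$ and its wall supports a panel of $e$. Each alcove is bounded by $|S|$ half-apartments. If $E$ is infinite, choose an infinite subset $E'$ with as many common bounding half-apartments as possible, and fix $e_0\in E'$. Every other $e\in E'$ is bounded by a half-apartment which does not contain $e_0$. Its wall is not in $\cH_0$, hence not in $\cH(e)$, and so it lies in the finite set $\cH(e_0)$. Thus infinitely many members of $E'$ share one further bounding half-apartment, a contradiction.

If the claim fails, pick a wall $H_e\in\cH(e)\setminus\cH(\xi)$ for each $e\in E$. Some alcove $d$ lies on the $\xi$-side of all the $H_e$ and of all walls in $\cH_0$. Then $\cH_0\subseteq\cH(d)$, but $\cH(d)$ contains none of the sets $\cH(e)$ with $e\in E$. This contradiction proves the claim.

Since $\cH(\xi)$ is countable, the claim gives alcoves $x=e_0,e_1,\dots$ such that the sets $\cH(e_k)$ increase and have union $\cH(\xi)$. Concatenating minimal galleries between consecutive $e_k$ gives a ray.
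\end{proof}

\section{Two retractions and labeled folded galleries}\label{sec:two}

In this section we define labeled folded galleries along a ray and prove Theorem~\ref{thm:two}. We then explain why this kind of model stops at two chimneys.

\subsection{Labeled folded galleries}\label{sec:LFG}

Fix chimneys $\xi$ and $\eta$ and a ray $\gamma=(\dots,d_1,d_0)$ from $\xi$ to $x$, and put $s_j=\delta(d_j,d_{j-1})$. If $\gamma$ is finite, ``for large $j$'' means at its first alcove. For each $s\in S$, fix a set $\Lambda_s$ of cardinality $q_s$ with a distinguished element $0$.

\begin{definition}\label{def:LFG}
An \emph{$\eta$-labeled folded gallery of type $\gamma$} consists of alcoves $(\dots,c_1,c_0)$ of $\App$, indexed like $\gamma$, together with labels $\lambda_j\in\Lambda_{s_j}$ for the steps from $c_j$ to $c_{j-1}$. We require that $c_j=d_j$ for large $j$, that only finitely many labels are nonzero, and that each step is of one of three kinds. Here $H_j$ is the wall supporting the $s_j$-panel of $c_j$.
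\begin{enumerate}
\item \emph{Positive crossing:} $c_j$ is on the $\eta$-side of $H_j$, the step crosses $H_j$, and $\lambda_j$ is arbitrary.
\item \emph{Negative crossing:} $c_j$ is on the other side, the step crosses $H_j$, and $\lambda_j=0$.
\item \emph{Positive fold:} $c_j$ is on the other side, $c_{j-1}=c_j$, and $\lambda_j\neq0$.
\end{enumerate}
The gallery \emph{ends} at $c_0$.
\end{definition}

When $\xi$ is the base alcove of an affine building, these are the labeled folded galleries of \cite{MST}, up to renaming the labels.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Rays exist by Lemma~\ref{lem:ray}. Let $Z$ be the set of galleries $(\dots,\tilde c_1,\tilde c_0)$ in $X$ with $\delta(\tilde c_j,\tilde c_{j-1})=s_j$ for all $j$ and with $\tilde c_j=d_j$ for large $j$. For any alcove $c$, we have $r_\xi(c)=r_{d_k}(c)$ for large $k$. So $r_\xi(c)=x$ if and only if $\delta(d_k,c)=s_k\cdots s_1$ for large $k$. This word is reduced, so the last condition says that there is a gallery of type $(s_k,\dots,s_1)$ from $d_k$ to $c$, and such a gallery is unique. Hence taking the last alcove is a bijection $Z\to r_\xi^{-1}(x)$.

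For each alcove $e$ of $X$ and each $s\in S$, label the $q_s$ other alcoves on the $s$-panel of $e$ bijectively by $\Lambda_s$, subject to two rules. If $e$ is not the gate of this panel with respect to $\eta$, then the gate receives the label $0$. If $e$ lies in $\App$, then its $s$-neighbor in $\App$ receives the label $0$. When both rules apply, they refer to the same alcove. Reading off the labels along a gallery is then a bijection from $Z$ to the set of finitely supported sequences $(\lambda_j)$.

Each such sequence belongs to exactly one $\eta$-labeled folded gallery of type $\gamma$, since in Definition~\ref{def:LFG} the pair $(c_j,\lambda_j)$ determines $c_{j-1}$. By the description of gates, the alcoves $r_\eta(\tilde c_j)$ obey the same recursion. So $c_j=r_\eta(\tilde c_j)$ for all $j$. In particular, $r_\eta(\tilde c_0)=z$ if and only if the labeled folded gallery ends at $z$.
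\end{proof}

\subsection{Counting}

When the ray is finite, we recover the known count \cite{APvM,MST}. We record it for later use.

\begin{corollary}\label{cor:count}
If $X$ is locally finite and $d,d'$ are alcoves of $\App$, then $|r_d^{-1}(x)\cap r_{d'}^{-1}(z)|$ is a finite sum, independent of $X$, of products of factors $q_s$ and $q_s-1$.
\end{corollary}

\begin{example}\label{ex:three}
Let $X$ have type $\tilde A_2$ and parameter $q$. The link of a vertex of $\App$ is a projective plane, in which $\App$ determines a triangle. Take three alternate flags of this triangle. A flag is opposite all three if and only if its point avoids the three sides and its line avoids the three corners. There are $(q-1)^2(q-2)$ such flags. This number vanishes at $q=2$, so it is not a sum of products of factors $q$ and $q-1$.
\end{example}

\section{Thin cells in affine buildings}\label{sec:thin}

From now on $(W,S)$ is irreducible affine, with finite Weyl group $W_0$. We give $X$ its $\mathrm{CAT}(0)$ metric and identify $\App$ with a Euclidean vector space. In Section~\ref{sec:polytopes} we encode all retractions of an alcove by one polytope. In Section~\ref{sec:dimtwo} we use this polytope to prove Theorem~\ref{thm:good} in dimension at most two.

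\subsection{The polytope of an alcove}\label{sec:polytopes}

Write $\dot c$ for the barycenter of an alcove $c$. For a finite set $M$ of alcoves of $\App$, let $P_M$ be the convex hull of their barycenters, and put $P(c)=P_{M(c)}$. Part (1) of the next lemma is the easy half of Kostant convexity for buildings; compare \cite{Hitzel}.

\begin{lemma}\label{lem:polytope}
Let $c$ be an alcove of $X$, let $d$ be an alcove of $\App$, and put $z=r_d(c)$.
\begin{enumerate}
\item For every point $o\in d$, we have $P(c)\subseteq o+\conv(W_0(\dot z-o))$.
\item For $o$ in the interior of $d$, the point $\dot z$ is the unique point of $P(c)$ farthest from $o$.
\item The vertices of $P(c)$ are the barycenters of the alcoves in $M(c)$. The set $M(c)$ determines $r_\xi(c)$ for every chimney $\xi$, and it consists of the images of $c$ under the retractions from the chambers at infinity of $\App$.
\end{enumerate}
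\end{lemma}

\begin{proof}
The retraction $r_d$ maps the geodesic $[o,\dot c]$ isometrically onto $[o,\dot z]$. On each alcove of $X$, any other retraction $r_e$ differs from $r_d$ by an element of $W$. So $r_e$ maps this geodesic, parametrized by $[0,1]$, to a piecewise linear path which starts at $o$ and has all velocities in $W_0(\dot z-o)$. This proves (1).

By (1), $\dot z$ is a farthest point from every $o\in d$. Suppose another point $y\in P(c)$ is equally far from an interior point $o$. Moving $o$ slightly in the direction $\dot z-y$ makes $y$ strictly farther than $\dot z$, which is impossible. This proves (2).

By (2), the barycenter of each member of $M(c)$ is a vertex of $P(c)$, and $M(c)$ determines every $r_d(c)$, hence every $r_\xi(c)$. Given a vertex of $P(c)$, choose a regular vector $v$ such that $\langle v,\cdot\rangle$ is minimized on $P(c)$ only there. For large $t$, this vertex is the unique farthest point from $tv$. It therefore corresponds to the image of $c$ under the retraction from the chamber at infinity containing $v$.
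\end{proof}

\begin{definition}
For a finite set $M$ of alcoves of $\App$, the \emph{thin cell} $X_M$ is the set of alcoves $c$ of $X$ with $M(c)=M$.
\end{definition}

By Lemma~\ref{lem:polytope}, every set \eqref{eq:intersection} is a disjoint union of thin cells $X_M$, over a countable collection of sets $M$ which does not depend on $X$. If some $\xi_i$ is an alcove, then all these $M$ lie in a fixed ball about it, so the collection can be taken finite. Theorem~\ref{thm:good} therefore follows from the next statement.

\begin{thm}\label{thm:thin}
In each of the types $\tilde A_1,\dots,\tilde A_4,\tilde C_2$, and for each $M$, there is a polynomial $f_M$ with integer coefficients such that $|X_M|=f_M((q_s)_{s\in S})$ for every thick, locally finite, panel-regular building $X$ of that type.
\end{thm}

\subsection{Dimension at most two}\label{sec:dimtwo}

Call a compact convex set $Q\subset\App$ \emph{symmetric about} a point $o$ if $Q-o$ is invariant under $W_0$. If $d$ is an alcove containing $o$, then Lemma~\ref{lem:polytope}(1) gives
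\begin{equation}\label{eq:ball}
P(c)\subseteq Q\iff r_d(\dot c)\in Q.
\end{equation}
Thus containment in a symmetric set is tested by a single retraction.

\begin{prop}\label{prop:polygon}
In types $\tilde A_1$, $\tilde A_2$, and $\tilde C_2$, every polytope $P(c)$ is the intersection of two sets, each of which is symmetric about some point.
\end{prop}

\begin{proof}
In type $\tilde A_1$, a segment is symmetric about its midpoint. In the other two cases $W_0$ is dihedral of order $2m$, with $m=3$ or $m=4$. Let $\omega_i$, for $i\in\Z/2m\Z$, be the unit vectors along the edges of the Weyl chambers, in cyclic order. The even indices form one $W_0$-orbit and the odd indices form the other. Put $P=P(c)$ and
\[
\ell_i(o)=\max_{y\in P}\langle\omega_i,y-o\rangle,\qquad h_i(o)=\max\{\ell_k(o): k\equiv i \bmod 2\}.
\]
The set $Q(o)=\{y:\langle\omega_i,y-o\rangle\le h_i(o)\text{ for all }i\}$ contains $P$ and is symmetric about $o$.

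Given $o$, choose an alcove $d$ containing it and put $z=r_d(c)$. Suppose $\dot z-o$ lies in the Weyl chamber spanned by $\omega_j$ and $\omega_{j+1}$. Lemma~\ref{lem:polytope}(1) shows that
\begin{equation}\label{eq:adjacent}
\langle\omega_i,\dot z-o\rangle=\ell_i(o)=h_i(o)\qquad\text{for } i=j,\ j+1.
\end{equation}
Every $j$ occurs here, by taking $o$ far away in the opposite direction. So $\omega_j$ and $\omega_{j+1}$ always have a common maximizer on $P$, and hence $P$ is the intersection of its supporting half-planes with outer normals $\omega_i$. It is therefore enough to find two points $o,o'$ such that, for each $i$, the equality $\ell_i=h_i$ holds at $o$ or at $o'$. For then $P=Q(o)\cap Q(o')$.

By \eqref{eq:adjacent}, we have $h_0+h_1=\max_j(\ell_j+\ell_{j+1})$. Let $J(o)$ be the set of $j$ attaining this maximum at $o$. Then $j\in J(o)$ if and only if $\ell_j(o)=h_j(o)$ and $\ell_{j+1}(o)=h_{j+1}(o)$. The vectors $\rho_j=\omega_j+\omega_{j+1}$ are the vertices of a regular $2m$-gon, and $\ell_j+\ell_{j+1}$ is affine with gradient $-\rho_j$. So the sets $\conv\{\rho_j:j\in J(o)\}$ are the cells of a dissection of this $2m$-gon by diagonals.

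If $[\rho_j,\rho_k]$ is an edge of the dissection, then $j,k\in J(o)$ for all $o$ in some segment of positive length. Suppose $j\equiv k \bmod 2$. Then $\ell_j=\ell_k$ and $\ell_{j+1}=\ell_{k+1}$ on that segment, so the segment is orthogonal to both $\omega_j-\omega_k$ and $\omega_{j+1}-\omega_{k+1}$. This is impossible, as the second vector is the first rotated by $\pi/m$. So parities alternate around each two-dimensional cell, and each such cell has at least four vertices. There are consequently at most $m-1$ of them.

If there are at most two, choose $o$ and $o'$ which give these cells. Otherwise $m=4$ and the octagon is cut into three quadrilaterals in a row. In that case choose $o$ and $o'$ which give the two outer ones, and note that these share at most one vertex. In both cases $J(o)\cup J(o')$ omits at most one index. So for each $i$ it contains $i-1$ or $i$, as required.
\end{proof}

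\begin{proof}[Proof of Theorem~\ref{thm:thin} in types $\tilde A_1$, $\tilde A_2$, and $\tilde C_2$]
Call $M$ a \emph{shape} if $X_M\neq\emptyset$ in at least one building of the given type. If $M$ is not a shape, take $f_M=0$. For shapes, we induct on the number of barycenters in $P_M$.

Write $P_M=Q\cap Q'$ as in Proposition~\ref{prop:polygon}, and choose alcoves $d,d'$ containing the two centers of symmetry. By \eqref{eq:ball}, in every building $X$ we have
\[
\bigsqcup_{M':\ P_{M'}\subseteq P_M}X_{M'}\ =\bigsqcup_{x,z:\ \dot x\in Q,\ \dot z\in Q'} r_d^{-1}(x)\cap r_{d'}^{-1}(z),
\]
where $M'$ runs over shapes. Both unions are finite, and the right side is counted by a polynomial by Corollary~\ref{cor:count}. For each $M'\neq M$ on the left, $P_{M'}$ misses a vertex of $P_M$ by Lemma~\ref{lem:polytope}(3). So $f_{M'}$ exists by induction, and $f_M$ is obtained by subtraction.
\end{proof}

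\section{Thin cells in types $\tilde A_3$ and $\tilde A_4$}\label{sec:typeA}

In this section we complete the proof of Theorem~\ref{thm:thin}. Section~\ref{sec:norms} expresses $|X_M|$ as the measure of a set of bases of a normed space. We will choose these bases one vector at a time. Section~\ref{sec:lattices} computes the measure of the choices at each step, and Section~\ref{sec:induction} assembles the steps.

\subsection{Norms}\label{sec:norms}

Let $n\in\{4,5\}$. By the classification of Tits \cite{Tits,Weiss}, a thick, locally finite building of type $\tilde A_{n-1}$ is the building of $\GL_n(D)$, where $D$ is a complete discretely valued division ring with finite residue field $\F_q$. Its points are the homothety classes of ultrametric norms on the right vector space $V=D^n$; see \cite{BT}. Using the action of $\GL_n(D)$, and replacing $D$ by its opposite if necessary, we may assume that $\App$ is the apartment of diagonal norms, with its usual coordinates.

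Normalize the absolute value so that $|D^\times|=2^{\Z}$, and put $\Gamma=2^{\frac1n\Z}$. The norm
\[ \Big\|\sum_i e_ia_i\Big\|=\max_i 2^{(1-i)/n}|a_i| \]
takes its nonzero values in $\Gamma$ and represents the barycenter of an alcove. Its stabilizer is an Iwahori subgroup $I$. On each subspace of $V$, let $\mu$ be the Haar measure for which the unit ball has measure $1$. We use the same letter for product measures.

A basis $(y_j)$ is \emph{orthogonal} for a seminorm $\nu$ if $\nu(\sum y_ja_j)=\max\nu(y_j)|a_j|$. We use two standard facts; see \cite{BT} and \cite[Ch.~II]{Weil}. Determinants are those of Dieudonn\'e.
\begin{enumerate}
\item[(N1)] Over $D$, any two norms have a common orthogonal basis, and every subspace has an orthogonal complement.
\item[(N2)] Over any valued division ring, let $(y_j)$ be an orthogonal basis for a norm $\nu$. Then neither $\prod_j\nu(y_j)/|\det(y_j)|$ nor the multiset of the $\nu(y_j)$ modulo the value group depends on this basis.
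\end{enumerate}

Let $x_1,\dots,x_m\in V$ be independent. For $T\subseteq[m]=\{1,\dots,m\}$, let $E_T$ be the span of the $x_i$ with $i\in T$, and let $\nu_T(x)$ be the distance from $x$ to $E_T$. We abbreviate $T\cup\{i\}$ to $Ti$ and $\{1,2\}$ to $12$. By (N1) and (N2), there is a unique function $\vol\colon2^{[m]}\to\Gamma$ such that
\[ \vol(\emptyset)=1,\qquad \vol(Ti)=\vol(T)\,\nu_T(x_i)\quad(i\notin T). \]
We call it the \emph{volume function} of $(x_1,\dots,x_m)$.

The barycenter of each alcove $c$ is represented by a norm $\|g\,\cdot\|$ with $|\det g|=1$, and the coset $Ig$ is uniquely determined by $c$. Let $x_1,\dots,x_n$ be the columns of $g$. The chambers at infinity of $\App$ correspond to the flags $\langle e_{w(1)}\rangle\subset\langle e_{w(1)},e_{w(2)}\rangle\subset\cdots$, for permutations $w$. By Gram--Schmidt, the retraction from such a chamber sends our norm to the diagonal norm with value $\nu_{\{w(1),\dots,w(k-1)\}}(x_{w(k)})$ at $e_{w(k)}$. By Lemma~\ref{lem:polytope}(3), the set $M(c)$ and the volume function of the columns thus determine each other, by a rule independent of $D$. Every coset $Ig$ with $|\det g|=1$ has measure $\mu(I)$. So if $M$ corresponds to the function $v$, then
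\begin{equation}\label{eq:measure}
|X_M|=\frac{\mu\{(x_1,\dots,x_n):\vol=v\}}{q^{-n(n-1)/2}(1-q^{-1})^n}.
\end{equation}

We need one more invariant. If $m=4$ and $|T|=2$, define the \emph{gap}
\[ \kappa_T=\max\{\nu_T(y)/\|y\| : 0\ne y\in E_{[4]\setminus T}\}\in\Gamma. \]
The gap $\kappa_{12}$ can be read off from a seminorm of $x_4$, as follows. Given $x_1,x_2,x_3$, put $\theta=\nu_{12}(x_3)/\|x_3\|\leq1$. Let $x^\flat$ be the component of $x\in V$ in an orthogonal complement of $x_3D$, and set
\begin{equation}\label{eq:tau}
\tau(x)=\max\big(\theta\,\nu_3(x),\ \nu_{12}(x^\flat)\big).
\end{equation}
Changing the complement changes $x^\flat$ by a multiple of $x_3$ of norm at most $\nu_3(x)$, so $\tau$ does not depend on this choice. The vectors $x_3,x_4^\flat$ form an orthogonal basis of $E_{34}$, and $\|x_4^\flat\|=\nu_3(x_4)$. Therefore
\begin{equation}\label{eq:gap}
\tau(x_4)=\kappa_{12}\,\nu_3(x_4)\qquad\text{and}\qquad\theta\le\kappa_{12}\le1.
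\end{equation}

\subsection{Measures of lattices}\label{sec:lattices}

For a family $t=(t_T)_{T\subseteq[m]}$ in $\Gamma$, put
\[ L(t)=\{x\in V:\nu_T(x)\le t_T\text{ for all }T\subseteq[m]\}. \]
In the next statement, ``determined'' means given by a rule which does not involve $D$. The essential point is that at most one gap is needed for each $t$.

\begin{prop}\label{prop:lattice}
Let $x_1,\dots,x_m$ be independent, where $0\le m<n$.
\begin{enumerate}
\item If $m\leq3$, then $\mu(L(t))=q^e$ for an integer $e$ determined by $t$ and $\vol$.
\item If $m=3$ and $t_*\in\Gamma$, then $\mu(L(t)\cap\{\tau\le t_*\})=q^e$ for an integer $e$ determined by $t$, $t_*$, and $\vol$.
\item If $m=4$, then $t$ and $\vol$ determine a two-element set $T$ such that $\mu(L(t))=q^e$, for an integer $e$ determined by $t$, $\vol$, and $\kappa_T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be the lattice in question. Statements about $\tau$ and $t_*$ apply only in case (2).

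\emph{Step 1: Adjusting the bounds.} We have $\nu_{T'}\le\nu_T$ for $T\subseteq T'$, and also $\theta\nu_3\le\tau$ and $\nu_{123}\le\tau$. So without changing $L$ we may lower the bounds until $t_{T'}\le t_T$, $\theta t_3\le t_*$, and $t_{123}\le t_*$. All our seminorms take values in $\Gamma\cup\{0\}$, so we may then multiply the bounds by fixed distinct factors between $1$ and $2^{1/n}$. We use the largest factor for $t_*$, and larger factors for smaller sets $T$. Now the bounds lie in distinct cosets of $\Gamma$, and
\begin{equation}\label{eq:strict}
t_{T'}<t_T\quad(T\subsetneq T'),\qquad \theta t_3<t_*,\qquad t_{123}<t_*.
\end{equation}

Let $E=E_{[m]}$, and let $E'$ be an orthogonal complement of $E$. For $y\in E$ and $y'\in E'$ we have $\nu_T(y+y')=\max(\nu_T(y),\|y'\|)$, and similarly for $\tau$. So $L$ is the sum of $L\cap E$ and the ball of radius $t_{[m]}$ in $E'$. The space $E$ has an orthogonal basis with norms $\nu_{[j-1]}(x_j)$. By (N2), the norms of an orthogonal basis of $E'$ represent the remaining classes in $\Gamma/2^\Z$. This determines the measure of the ball in $E'$. It remains to treat $L\cap E$, which is the unit ball of the norm
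\[ \nu=\max\Big(\max_{T\subsetneq[m]}\nu_T/t_T,\ \tau/t_*\Big)\quad\text{on }E. \]

\emph{Step 2: Generic coordinates.} Let $D'$ be the division ring of fractions of the polynomial ring $D[u]$, with $u$ central and with the Gauss absolute value $|\sum a_ku^k|=\max|a_k|2^{-k/n}$. Its value group is $\Gamma$. Its residue division ring is infinite, since for a uniformizer $\pi$ of $D$ the powers of $u^n\pi^{-1}$ have distinct residues. The same Gauss formula extends each seminorm on $E$ to $E\otimes_D D'$. This extension preserves orthogonal bases and commutes with maxima. In particular, $\nu_T$ is still the distance to the span of the $x_i$ with $i\in T$, and \eqref{eq:tau} still holds. We work over $D'$ in Steps 2 and 3.

There is now an orthonormal basis $f_1,\dots,f_m$ of linear forms on $E$ such that
\begin{equation}\label{eq:generic}
\|y\|=\max_{j\le\dim U}|f_j(y)|\qquad(y\in U)
\end{equation}
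for every subspace $U$ in any prescribed finite family. Indeed, \eqref{eq:generic} says that the reductions of $f_1,\dots,f_{\dim U}$ are independent on the reduction of $U$. So we can choose the reductions of the $f_j$ successively, each outside a finite union of proper subspaces. We put all the $E_T$ in the family.

When $m=4$, we add two more subspaces for each two-element set $T$. By (N1), the plane $E_{[4]\setminus T}$ has a basis $y_0,y_1$ which is orthogonal for both $\|\cdot\|$ and $\nu_T$, with $\nu_T(y_0)=\kappa_T\|y_0\|$. Add the line spanned by $y_1$. Once $f_1$ has been chosen, put $y_T=y_0-y_1f_1(y_1)^{-1}f_1(y_0)$. Then
\begin{equation}\label{eq:yT}
f_1(y_T)=0\qquad\text{and}\qquad \nu_T(y_T)=\kappa_T\|y_T\|.
\end{equation}
Add also the subspace $E_T+y_TD'$. The form $f_1$ already has nonzero reduction on it, since it contains $E_T$, so the successive choice can continue.

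Say that a form has \emph{level $j$} if it lies in $f_j+\sum_{i<j}D'f_i$. For $T\subsetneq[m]$, let $h_T$ be the unique form of level $|T|+1$ which vanishes on $E_T$. In particular $h_\emptyset=f_1$. Let $p_T$ be the projection onto $E_T$ along the common kernel of $f_1,\dots,f_{|T|}$. By \eqref{eq:generic}, $p_T$ does not increase norms. Hence $\nu_T(y)=\|y-p_Ty\|$, while $h_T(y)=f_{|T|+1}(y-p_Ty)$. If $U\supset E_T$ is a member of the family with $\dim U=|T|+1$, it follows that
\begin{equation}\label{eq:hT}
|h_T(y)|=\nu_T(y)\qquad(y\in U).
\end{equation}
For any $y$ and any $i\notin T$, write $y-p_Ty=(y-p_{Ti}y)+(p_{Ti}y-p_Ty)$. The two summands have norms $\nu_{Ti}(y)$ and $|h_T(y)|$, and each of these is at most $\nu_T(y)$. So $\nu_T=\max(|h_T|,\nu_{Ti})$.

In case (2), the kernel of $f_1$ is an orthogonal complement of $x_3D'$. Hence $\tau=\max(\theta\nu_3,|h_*|)$ on $E$, where
\[ h_*=h_{12}-h_{12}(x_3)f_1(x_3)^{-1}f_1. \]
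This form has level $3$ and vanishes at $x_3$. Using \eqref{eq:strict}, we conclude that
\begin{equation}\label{eq:forms}
\nu=\max\Big(\max_{T\subsetneq[m]}|h_T|/t_T,\ |h_*|/t_*\Big).
\end{equation}

\emph{Step 3: Elimination.} If $w\geq w'$, then
\[ \max(w|h|,w'|h'|)=\max(w|h|,w'|h'-h|). \]
We apply this to \eqref{eq:forms}, level by level from the top. At each level we keep the term of largest weight and subtract its form from the other forms of that level. Each nonzero difference is a scalar $\beta$ times a form of lower level, and we absorb $|\beta|$ into the weight. We now check that all the numbers $|\beta|$ are determined by the stated data.

For distinct $i,l\notin T$, the difference $h_{Ti}-h_{Tl}$ is a combination of $f_1,\dots,f_{|T|+1}$ which vanishes on $E_T$. So it equals $\beta h_T$ for some $\beta$. Evaluating at $x_l$ and using \eqref{eq:hT} gives $|\beta|=\nu_{Ti}(x_l)/\nu_T(x_l)$. This covers all differences in case (1).

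In case (2) we also have $h_*-h_{12}=\beta f_1$ with $|\beta|=\theta$. For $i=1,2$, the difference $h_*-h_{i3}$ vanishes at $x_3$, so it equals $\beta h_3$. Evaluating at $x_i$ gives $|\beta|=\theta\|x_i\|/\nu_3(x_i)$.

In case (3), any two three-element subsets of $[4]$ differ in one element. So the elimination at level $4$ produces only terms of the form $w|h_T|$. The term kept at level $3$ is thus determined by $t$ and $\vol$. After renumbering, suppose its form is $h_{12}$. The only difference at this level which is not covered above is $h_{34}-h_{12}$. Let $\beta$ be its coefficient of $f_2$, and evaluate at the vector $y_{12}\in E_{34}$. By \eqref{eq:generic}, \eqref{eq:yT}, and \eqref{eq:hT},
\[ |\beta|\,\|y_{12}\|=|\beta f_2(y_{12})|=|h_{12}(y_{12})|=\kappa_{12}\|y_{12}\|. \]
So $h_{34}-h_{12}=\beta g$, where $g$ has level $2$ and $|\beta|=\kappa_{12}$. At level $2$, the new differences are $g-h_i=\beta_if_1$. Evaluating at $x_i$ gives
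\[ |\beta_i|=\frac{\max(\nu_{12}(x_i),\nu_{34}(x_i))}{\kappa_{12}\|x_i\|}. \]

In all three cases we end with $\nu=\max_{j\le m}w_j|g_j|$, where $g_j$ has level $j$ and the weights $w_j$ are determined by the stated data. Each $w_j$ lies in the coset of $\Gamma$ containing the inverse of exactly one of the bounds.

\emph{Step 4: Returning to $D$.} Let $y_1,\dots,y_m$ be a basis of $E$ over $D$ which is orthogonal for both $\nu$ and $\|\cdot\|$. The passage from $(f_j)$ to $(g_j)$ is unitriangular. So (N2), applied over $D'$, gives
\begin{equation}\label{eq:det}
\prod_j\nu(y_j)/\|y_j\|=\prod_jw_j,
\end{equation}
and after reordering it gives $\nu(y_j)\in w_j\Gamma$. The bounds lie in distinct cosets of $\Gamma$, so $w_j$ tells us which term in the definition of $\nu$ attains the maximum at $y_j$.

Suppose this term is $\nu_T/t_T$, and pick $i\notin T$. By \eqref{eq:strict} we have $\nu_T(y_j)>\nu_{Ti}(y_j)$. Write $y_j=y'+x_ia+y''$, with $y'\in E_T$, $a\in D$, and $\|y''\|=\nu_{Ti}(y_j)$. Then $\nu_T(y_j)=\nu_T(x_i)|a|\in\nu_T(x_i)2^\Z$. Suppose instead that the term is $\tau/t_*$. Then \eqref{eq:strict} gives $\tau(y_j)=\nu_{12}(y_j^\flat)$. This lies in $\nu_{12}(x_3)2^\Z$, because $x_3$ spans $E/E_{12}$.

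So the data determine each $\nu(y_j)$ modulo $2^\Z$. By Step 1 they also determine the multiset of the $\|y_j\|$ modulo $2^\Z$. Finally, $\mu(L\cap E)=q^{e'}$ with
\[ e'=\sum_j\big(\lceil\log_2\|y_j\|\rceil-\lceil\log_2\nu(y_j)\rceil\big), \]
and this integer is determined by those classes together with \eqref{eq:det}.
\end{proof}

\subsection{Adding one vector at a time}\label{sec:induction}

We can now evaluate the numerator of \eqref{eq:measure}.

\begin{proof}[Proof of Theorem~\ref{thm:thin} in types $\tilde A_3$ and $\tilde A_4$]
Call a measure \emph{uniform} if it is the value at $q$ of an element of $\Z[q,q^{-1}]$ which does not depend on $D$. We show by induction on $m\le n$ that the set of tuples $(x_1,\dots,x_m)$ with any given volume function has uniform measure.

Fix $x_1,\dots,x_m$ with the prescribed volumes. Prescribing the volumes which involve $x_{m+1}$ amounts to prescribing $\nu_T(x_{m+1})\in\Gamma$ for all $T\subseteq[m]$. The condition $\nu_T(x)=a$ means that $\nu_T(x)\le a$ holds and $\nu_T(x)\le2^{-1/n}a$ fails. By inclusion--exclusion, the measure of the admissible vectors $x_{m+1}$ is a signed sum of terms $\mu(L(t))$, over a finite set of families $t$ independent of $D$. For $m\leq3$, Proposition~\ref{prop:lattice}(1) and Fubini's theorem complete the inductive step.

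In the same way, Proposition~\ref{prop:lattice}(2) and \eqref{eq:gap} show that the quadruples with given volume function and given $\kappa_{12}$ have uniform measure. By renumbering, this holds with any one gap $\kappa_T$ in place of $\kappa_{12}$.

For $m=4$, we integrate each term $\mu(L(t))$ separately over the quadruples with the prescribed volume function. Take the set $T$ given by Proposition~\ref{prop:lattice}(3) for this term, and partition the quadruples according to $\kappa_T$. By \eqref{eq:gap}, this gap ranges over a finite set determined by the volumes. Each part has uniform measure, and on it the integrand is a constant $q^e$ with $e$ independent of $D$. This completes the induction.

By \eqref{eq:measure}, $|X_M|$ is now the value at $q$ of a fixed quotient of an integer polynomial by a monic integer polynomial. Taking $D=\F_q((t))$ shows that this value is an integer for every prime power $q$. So the quotient lies in $\Z[q]$.
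\end{proof}

This completes the proofs of Theorems~\ref{thm:thin} and~\ref{thm:good}.

\section{Retractions which detect the field}\label{sec:bad}

In this section we prove Theorem~\ref{thm:bad}. Section~\ref{sec:transfer} shows that a difference between two spherical buildings at infinity is already visible to finitely many retractions from alcoves. Sections~\ref{sec:char2} and~\ref{sec:G2} exhibit the required differences.

\subsection{Passing to infinity}\label{sec:transfer}

Let $X$ and $X'$ be locally finite affine buildings of the same type, each with an apartment identified with $\App$. A set $\cD$ of alcoves of $\App$ \emph{distinguishes $X$ from $X'$} if $X$ has an alcove $c$ such that no alcove $c'$ of $X'$ satisfies $r_d(c')=r_d(c)$ for all $d\in\cD$. In that case $\bigcap_{d\in\cD}r_d^{-1}(r_d(c))$ is nonempty in $X$ and empty in $X'$.

We use Busemann functions and their asymptotic slopes, as in \cite{KLM}; see \cite[Ch.~II.8--II.9]{BH} for background. Let $\zeta$ be a point of the boundary $\partial X$, with Busemann function $b$. On $\App$, the function $b$ is convex. It is affine on each alcove, with gradient in a $W_0$-orbit $U$ of unit vectors which depends only on the type of $\zeta$. Hence
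\begin{equation}\label{eq:busemann}
b|_{\App}=\max_{u\in U}\big(\langle u,\cdot\rangle+\beta_u\big),\qquad \beta_u\in\R\cup\{-\infty\}.
\end{equation}
For a unit vector $v$, the slope $\lim_{t\to\infty}b(tv)/t$ equals $-\cos\angle(\zeta,v)$, where $\angle$ is the Tits angle. In particular, $\beta_u>-\infty$ if and only if $\zeta$ is opposite $u$.

Call $v$ \emph{generic} if the numbers $\langle u,v\rangle$ for $u\in U$ are distinct. Suppose $v$ is generic and lies in a chamber $\sigma$ of $\partial\App$. Then the slope in the direction $v$ determines $\rho_\sigma(\zeta)$, where $\rho_\sigma\colon\partial X\to\partial\App$ is the retraction centered at $\sigma$.

\begin{lemma}\label{lem:transfer}
Let $\zeta\in\partial X$, and let $\sigma_1,\dots,\sigma_k$ be chambers of $\partial\App$. Suppose that no set of at most $k+1$ alcoves distinguishes $X$ from $X'$. Then there is $\zeta'\in\partial X'$ with $\rho_{\sigma_i}(\zeta')=\rho_{\sigma_i}(\zeta)$ for all $i$.
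\end{lemma}

\begin{proof}
Choose a generic $v_i$ in each $\sigma_i$. For $t>0$, let $\cD_t$ consist of one alcove containing $0$ and one alcove containing each point $tv_i$. Fix a point $o$ in one of these alcoves, and let $y_j\to\zeta$ along the geodesic ray from $o$. By hypothesis, there are points $y_j'\in X'$ with $r_d(y_j')=r_d(y_j)$ for all $d\in\cD_t$. So $y_j'$ and $y_j$ have the same distance from each point of the alcoves in $\cD_t$, and the segments $[o,y_j']$ and $[o,y_j]$ have the same type. Since $X'$ is proper, a subsequence of the $y_j'$ converges to a point $\zeta_t\in\partial X'$ of the same type as $\zeta$. A suitably normalized Busemann function $b_t$ of $\zeta_t$ agrees with $b$ on all alcoves in $\cD_t$.

By \eqref{eq:busemann}, there is an affine function $g_i$ which agrees with $b$ on the alcove containing $tv_i$ for all large $t$. As $b_t$ is convex, we get $b_t\ge g_i$ on $\App$, and then
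\[ 0\le b_t-g_i\le b_t(0)-g_i(0)\quad\text{on the segment }[0,tv_i]. \]
Now $b_t(0)=b(0)$ is bounded. So along a subsequence, $\zeta_t$ converges to a point $\zeta'$ of the same type, and $b_t$ converges to a Busemann function $b'$ of $\zeta'$. The difference $b'-g_i$ is bounded on the ray $\R_{\geq0}v_i$. Thus $b'$ and $b$ have the same slope in the direction $v_i$, which proves the lemma.
\end{proof}

The alcove containing $0$ was used in this proof only to bound $b_t(0)$ from above. We will be able to omit it in type $G_2$.

\subsection{Four configurations which detect characteristic two}\label{sec:char2}

The \emph{pattern} of a simplex in a spherical building records which vertices of a fixed apartment are opposite a vertex of that simplex. Over a field $F$, we use the split buildings of types $A_5$, $C_3$, $B_3$, and $D_4$, with their coordinate apartments. The first two examples below are classical.

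\begin{lemma}\label{lem:patterns}
In each of these four types there is a pattern, prescribed on at most $35$ vertices of the apartment, which occurs over exactly one of $\Q_2$ and $\F_2((t))$.
\end{lemma}

\begin{proof}
\emph{Type $A_5$.} Consider subspaces $V_2\subset V_3\subset F^6$ of dimensions $2$ and $3$. The six coordinate forms restrict to vectors $x_1,\dots,x_6\in V_3^*$. Let $x_7\in V_3^*$ have kernel $V_2$. The pattern on the $20+15$ coordinate subspaces of dimensions $3$ and $4$ records which triples among $x_1,\dots,x_7$ are bases. Every spanning configuration with $x_7\neq0$ arises in this way, provided $x_1,\dots,x_6$ span. The pattern of the Fano plane therefore occurs if and only if $F$ has characteristic $2$.

\emph{Type $C_3$.} A Lagrangian subspace of $F^6$ which is opposite a given coordinate Lagrangian is the graph of a symmetric $3\times3$ matrix. Opposition to the other seven coordinate Lagrangians is the nonvanishing of the principal minors. Require the diagonal entries to vanish and the determinant not to vanish. The determinant is then twice the product of the three entries above the diagonal, so this is possible if and only if the characteristic is not $2$.

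\emph{Type $B_3$.} Consider lines on the quadric $a_1b_1+a_2b_2+a_3b_3=c^2$. We restrict the coordinates to the corresponding two-dimensional subspace, and write $[\cdot,\cdot]$ for the determinant of two restricted forms. Opposition to the $12$ lines of the apartment is the nonvanishing of the minors $[u,u']$, where $u,u'$ are among the $a_i,b_i$ and have different indices. Require such a minor to be nonzero exactly when one of its entries lies in $\{a_1,b_1,a_3\}$ and the other lies in $\{a_2,b_2,b_3\}$. Then $a_3$ and $b_3$ are independent, $a_1$ and $b_1$ are multiples of $a_3$, and $a_2$ and $b_2$ are multiples of $b_3$. So on the line we have
\begin{equation}\label{eq:square}
a_1b_1+a_2b_2+a_3b_3=\alpha a_3^2+a_3b_3+\alpha' b_3^2
\end{equation}
for some scalars $\alpha,\alpha'$. In characteristic $2$, this is not a scalar multiple of a square, so the pattern does not occur. In characteristic $0$ it does: take $a_1=b_1=a_3$, $a_2=4b_2=b_3$, and $c=a_3+b_3/2$.

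\emph{Type $D_4$.} Consider a point on a line of the quadric $\sum_{i=1}^4a_ib_i=0$. Impose the same $12$ conditions on the line as in type $B_3$, and require $a_4$ and $b_4$ to vanish at the point. This involves $14$ vertices. On the line, $a_4b_4$ is then a scalar multiple of a square, so \eqref{eq:square} again excludes characteristic $2$. In characteristic $0$, take the previous solution with $a_4=-b_4=c$, and take the point where $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bad} when $G$ is not of type $G_2$]
The Dynkin diagram of $G$ contains a subdiagram $J$ of type $A_5$, $B_3$, $C_3$, or $D_4$. Take the corresponding pattern from Lemma~\ref{lem:patterns}. Let $X$ be the Bruhat--Tits building of $G$ over the field where it occurs, and let $X'$ be the building over the other field.

Choose a $J$-residue of $\partial\App$, and let $R$ and $R'$ be the $J$-residues of $\partial X$ and $\partial X'$ which contain it. These are the split buildings of type $J$ over the two fields. Let $\omega$ be a chamber of $R$ with the given pattern, and let $\zeta$ be an interior point of $\omega$. Choose chambers $\sigma_1,\dots,\sigma_k$ of $R\cap\partial\App$, with $k\le35$, which between them contain all the vertices used by the pattern.

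Suppose that no set of at most $36$ alcoves distinguishes $X$ from $X'$. Then Lemma~\ref{lem:transfer} gives a chamber $\omega'$ of $\partial X'$ which has the same Weyl distance from each $\sigma_i$ as $\omega$ has. This chamber lies in $R'$. Weyl distances determine opposition of vertices in a residue, so $\omega'$ has the given pattern, a contradiction.
\end{proof}

\subsection{Three retractions in type $G_2$}\label{sec:G2}

The spherical building of $G_2(F)$ is the split Cayley hexagon. We use Tits' coordinates \cite[Sec.~2.4.13]{VM}, with indices taken modulo $3$. The points are those of the quadric $\sum_i x_iy_i=z^2$. The lines are those lines of the quadric on which
\begin{equation}\label{eq:hexagon}
[x_{i+1},x_{i+2}]=[z,y_i]\qquad\text{and}\qquad[y_{i+2},y_{i+1}]=[z,x_i]
\end{equation}
for all $i$. Opposition to the six lines of the coordinate apartment is the nonvanishing of the six minors $[x_i,y_j]$ with $i\ne j$. As one goes round the apartment, these minors alternate between the forms $[x_i,y_{i+1}]$ and $[x_{i+1},y_i]$.

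\begin{lemma}\label{lem:G2}
There is a line with $[x_i,y_{i+1}]=0$ and $[x_{i+1},y_i]\ne0$ for all $i$ when $F=\F_3((t))$, but not when $F=\Q_3$.
\end{lemma}

\begin{proof}
On such a line, $y_{i+1}=c_ix_i$ for some $c_i\in F^\times$, and $B_i=[x_{i+1},x_{i+2}]$ is nonzero. Put $A_i=[z,x_i]$. Equations \eqref{eq:hexagon} become
\[ B_i=c_{i-1}A_{i-1}\qquad\text{and}\qquad A_i=-c_ic_{i+1}B_{i-1}. \]
So all $A_i$ are nonzero, and $A_iB_i=\varepsilon A_{i-1}B_{i-1}$ with $\varepsilon=-c_1c_2c_3$. The Pl\"ucker relation $\sum_iA_iB_i=0$ now gives $1+\varepsilon+\varepsilon^2=0$. This equation has no solution in $\Q_3$.

In characteristic $3$, take $[x_1,x_2]=1$, $x_3=-x_1-x_2$, $y_{i+1}=-x_i$, and $z=x_2-x_1$. Then $B_i=1$ and $A_i=-1$ for all $i$, so \eqref{eq:hexagon} holds. Also $\sum_ix_iy_i=x_1^2+x_1x_2+x_2^2=z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bad} in type $G_2$]
Let $X$ and $X'$ be the buildings over $\F_3((t))$ and $\Q_3$ respectively, and let $\zeta\in\partial X$ be the vertex given by the line in Lemma~\ref{lem:G2}. The orbit $U$ in \eqref{eq:busemann} consists of the directions $u_1,\dots,u_6$ of the six lines of the apartment. We number them cyclically so that $\beta_{u_i}>-\infty$ exactly when $i$ is odd.

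For odd $i$, let $v_i$ be the unit vector in the direction $u_i+2u_{i+1}$. It is generic, and among the six numbers $\langle u,v_i\rangle$ the largest is attained at $u_{i+1}$ and the second largest at $u_i$. Suppose that no three alcoves distinguish $X$ from $X'$. We repeat the proof of Lemma~\ref{lem:transfer}, with $\cD_t$ consisting only of three alcoves containing $tv_1$, $tv_3$, and $tv_5$. Here $g_i=\langle u_i,\cdot\rangle+\beta_{u_i}$.

Let $\beta_u^t$ be the coefficients of $b_t$ in \eqref{eq:busemann}. For large $t$ and odd $i$, the equality $b_t(tv_i)=g_i(tv_i)$ forces both $\beta^t_{u_i}$ and $\beta^t_{u_{i+1}}$ to be at most $\beta_{u_i}$. This bounds all six coefficients, so $b_t(0)$ is bounded above and the proof goes through. We obtain a line $\zeta'$ of the hexagon over $\Q_3$ whose Busemann function has slope $\langle u_i,v_i\rangle$ in the direction $v_i$ for each odd $i$. Thus $\zeta'$ is opposite $u_1,u_3,u_5$ and is not opposite $u_2,u_4,u_6$. This contradicts Lemma~\ref{lem:G2}.
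\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{GGMS87}

\bibitem[AB08]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[APV17]{APvM} P.~Abramenko, J.~Parkinson, and H.~Van Maldeghem, \emph{Distance regularity in buildings and structure constants in Hecke algebras}, J. Algebra 481 (2017).

\bibitem[Bor08]{Borovik} A.~V.~Borovik, \emph{Metric matroids and metric buildings}, MIMS EPrint 2008.13.

\bibitem[BGW03]{BGW} A.~V.~Borovik, I.~M.~Gelfand, and N.~White, \emph{Coxeter Matroids}, Progr. Math. 216, Birkh\"auser, 2003.

\bibitem[BEZ21]{BEZ} M.~Brandt, C.~Eur, and L.~Zhang, \emph{Tropical flag varieties}, Adv. Math. 384 (2021).

\bibitem[BH99]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[BT84]{BT} F.~Bruhat and J.~Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local}, Bull. Soc. Math. France 112 (1984).

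\bibitem[CL11]{CL} P.-E.~Caprace and J.~L\'ecureux, \emph{Combinatorial and group-theoretic compactifications of buildings}, Ann. Inst. Fourier 61 (2011).

\bibitem[Che14]{Chen} Z.~Chen, \emph{Truncated affine grassmannians and truncated affine Springer fibers for $\GL_3$}, arXiv:1401.1930.

\bibitem[GGMS87]{GGMS} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson, and V.~V.~Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987).

\bibitem[Hai23]{Haines} T.~J.~Haines, \emph{Cellular pavings of fibers of convolution morphisms}, arXiv:2309.14218.

\bibitem[Hit10]{Hitzel} P.~Hitzelberger, \emph{Kostant convexity for affine buildings}, Forum Math. 22 (2010).

\bibitem[JKSV26]{JKSV} M.~Joswig, K.~Kuehn, B.~Sturmfels, and M.~Vall\'ee, \emph{Tropical geometry of $G_2$}, arXiv:2611.24456.

\bibitem[Kam10]{Kamnitzer} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010).

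\bibitem[KLM09]{KLM} M.~Kapovich, B.~Leeb, and J.~Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009).

\bibitem[Lec03]{Leclerc} B.~Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003).

\bibitem[MNST19]{MNST} E.~Mili\'cevi\'c, Y.~Naqvi, P.~Schwer, and A.~Thomas, \emph{A gallery model for affine flag varieties via chimney retractions}, arXiv:1912.09911.

\bibitem[MST22]{MST} E.~Mili\'cevi\'c, P.~Schwer, and A.~Thomas, \emph{Chimney retractions in affine buildings encode orbits in affine flag varieties}, arXiv:2207.12923.

\bibitem[PRS09]{PRS} J.~Parkinson, A.~Ram, and C.~Schwer, \emph{Combinatorics in affine flag varieties}, J. Algebra 321 (2009).

\bibitem[Sch23]{Schremmer} F.~Schremmer, \emph{Affine Deligne--Lusztig varieties via the double Bruhat graph I: Semi-infinite orbits}, preprint, 2023.

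\bibitem[Syk26]{Sykes} H.~Sykes, \emph{Buildings governed by twisted Bruhat orders}, arXiv:2611.02925.

\bibitem[Tit86]{Tits} J.~Tits, \emph{Immeubles de type affine}, in: Buildings and the Geometry of Diagrams, Lecture Notes in Math. 1181, Springer, 1986.

\bibitem[VM98]{VM} H.~Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.

\bibitem[Wei67]{Weil} A.~Weil, \emph{Basic Number Theory}, Springer, 1967.

\bibitem[Wei09]{Weiss} R.~M.~Weiss, \emph{The Structure of Affine Buildings}, Ann. of Math. Stud. 168, Princeton University Press, 2009.

\end{thebibliography}

\end{document}
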